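\documentclass[a4paper,10pt]{article}
\usepackage[hmargin=32mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\operatorname{M}}

\begin{document}
\title{\Large\bf Cyclic combinatorial Seifert fibred spaces from mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}
{\em
Burton and Spreer constructed triangulations $\M(p,q,r)$ of Seifert fibred
spaces with $2pq+r$ vertices and transitive cyclic symmetry. We give a short
proof of their theorem. Apart from one solid torus, their difference cycles,
read over the integers, triangulate the product of a line with a surface which
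does not depend on $r$. The manifold property, the Seifert invariants and the
limit case $r=0$ all follow from this observation. We also give a short proof
of their criterion for expanding a cyclic triangulation into an infinite family.
}

\medskip\noindent
\textbf{MSC 2020:} {\bf 57Q15}; 57K30; 05E45

\medskip\noindent
\textbf{Keywords:} combinatorial $3$-manifold, difference cycle, Seifert fibred
space, Brieskorn homology sphere, mapping torus, layered solid torus

\section{Introduction}

A triangulation with vertex set $\Z_n$ has {\em transitive cyclic symmetry} if
it is invariant under $v\mapsto v+1$. It can then be written down as a short
list of orbits, called {\em difference cycles}. Recognising the underlying
manifold from such a list is much harder, especially for infinite families.
Three earlier results are relevant here.

\begin{itemize}
\item K\"uhnel and Lassmann \cite{KL} obtained an infinite family of
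$3$-dimensional Klein bottles by exchanging an invariant solid torus in the
boundary of the cyclic $4$-polytope.
\item Spreer \cite{Sp} determined when enlarging one entry of each difference
cycle yields an infinite family of $3$-manifolds. He also found a cyclic family
of pairwise distinct lens spaces.
\item Burton and Spreer \cite{BS} proved the two theorems below, which are the
main results of their paper.
\end{itemize}

For $N\geq3$ and $k\geq0$, let $V_k$ be the complex on $\Z_{2N+k}$ with
tetrahedra
\begin{equation}\label{eq:V}
\{i,\,i+1,\,j,\,j+1\},\qquad N\leq j-i\leq N+k .
\end{equation}
In particular, $V_0$ is the difference cycle $(1:N-1:1:N-1)$.

\begin{theorem}[{\cite[Theorem 1.1]{BS}}]\label{thm:expand}
Let $M$ be a combinatorial $3$-manifold on $\Z_{2N}$ consisting of $V_0$ and
further difference cycles $d_1,\dots,d_m$, each written with a largest entry
last. Form $M_k$ on $\Z_{2N+k}$ by adding $k$ to these last entries and
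replacing $V_0$ by $V_k$. Then all $M_k$, $k\geq0$, are combinatorial manifolds
if and only if every $d_i$ has an entry $\geq N$. In this case, for each $k$,
$M_k$ is neighbourly if and only if $M$ is.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BS}}]\label{thm:sfs}
Let $2\leq p<q$ be co-prime and $r\geq0$. There is a combinatorial $3$-manifold
$\M(p,q,r)$ with $2pq+r$ vertices and transitive cyclic symmetry which, for
$r>0$, is the Seifert fibred space
\[
\operatorname{SFS}\big[(\mathbb T^2)^{\#(a-1)(b-1)/2}:
(-p/a,b_1)^b\,(q/b,b_2)^a\,(-r/(ab),b_3)\big],
\]
where $a=\gcd(p,r)$, $b=\gcd(q,r)$ and
\begin{equation}\label{eq:euler}
\Big(\frac{b_1}{p}-\frac{b_2}{q}+\frac{b_3}{r}\Big)\frac{pqr}{ab}=1 .
\end{equation}
These conditions determine the fibration up to isomorphism. Moreover,
\begin{enumerate}[(i)]
\item for pairwise co-prime $p,q,r$ we obtain the Brieskorn homology sphere
$\Sigma(p,q,r)$,
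\item $\M(2,q,2)\cong\operatorname{L}(q,1)$, and
\item $\M(p,q,0)\cong(\Sp^2\times\Sp^1)^{\#(p-1)(q-1)}$.
\end{enumerate}
\end{theorem}

Our principal aim is to simplify the proof of Theorem~\ref{thm:sfs}. The only
earlier proof we know of is the one in \cite{BS}. It verifies the manifold
property by drawing the vertex link, finds explicit meridians for three
collections of solid tori, and traces them through a fundamental domain whose
identifications involve three modular shift parameters.

We keep the complexes of \cite{BS}, but leave out $V_r$ and read the remaining
vertex labels as integers. The result is $S\times\R$ for a surface $S$ which
depends only on $p$ and $q$ (Theorem~\ref{thm:product}). Hence $\M(p,q,r)$ is
a Dehn filling of the mapping torus of a periodic map of $S$. It is therefore
a manifold, its base and its exceptional fibres are found by counting orbits,
and Equation~\eqref{eq:euler} expresses the fact that the filling curve runs
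once around the mapping torus. The numbers $b_i$ never have to be computed.

\medskip
Several ingredients are borrowed. The surface $S$ is a model of the fibre
surface of the $(p,q)$ torus knot, whose periodic monodromy goes back to Pham
\cite{Ph}. Its use is suggested by the description of Brieskorn manifolds as
cyclic branched covers of torus knots \cite{Mi}, although we need neither
result. Layered solid tori are due to Jaco and Rubinstein \cite{JR}, and
attaching them to a triangular prism is a standard way to build Seifert fibred
spaces (see \cite{Bu}). Lin and Spreer \cite{LS} use the same two layered solid
tori as below to realise a torus knot as an edge of a one-vertex $3$-sphere.
The filling curve in Lemma~\ref{lem:filling} is the one given in \cite{BS}, and
our derivation of \eqref{eq:euler} adapts the usual argument relating
horizontal surfaces to the Euler number \cite[Section 2.1]{Ha}. Finally, the
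``if'' part of Theorem~\ref{thm:expand} is a condensed form of the relabelling
argument of \cite{BS,Sp}, while for the ``only if'' part we inspect a single
edge. No result of \cite{BS} is assumed, and the proofs of the two theorems are
independent.

\section{Preliminaries}

\subsection{$3$-manifolds and Seifert invariants}\label{sec:seifert}

We use two classical facts about $3$-manifolds. A simplicial complex
homeomorphic to a closed $3$-manifold is a {\em combinatorial} $3$-manifold,
that is, its vertex links are $2$-spheres. A piecewise linear $2$-sphere in
$\Sp^3$ bounds a ball on each side (Alexander's theorem).

Take the product of a compact connected oriented surface with a circle $h$,
and let $c_i$ be the oriented boundary curves of a section. Attaching solid
tori with meridians $\alpha_ic_i+\beta_ih$, $\alpha_i\neq0$, gives the Seifert
fibred space with fibres of type $(\alpha_i,\beta_i)$ over the capped-off
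surface. Exponents denote repeated pairs, and the {\em multiplicity}
$|\alpha_i|$ may be $1$. The pairs $\pm(\alpha_i,\beta_i)$ describe the same
filling, and reversing the orientation of the base negates all $\alpha_i$.
We need the following standard facts.
\begin{enumerate}[(S1)]
\item The class of $\beta_i/\alpha_i$ modulo $1$ is an invariant of the
oriented fibred neighbourhood of the $i$-th fibre. A change of section adds
integers with sum zero to the fractions $\beta_i/\alpha_i$, and all such
changes occur \cite{Or}, \cite[Section 2.1]{Ha}.
\item The Seifert fibred space over $\Sp^2$ with pairwise co-prime
multiplicities $p,q,r$ and $|\sum\beta_i/\alpha_i|=1/(pqr)$ is $\Sigma(p,q,r)$
\cite{NR}.
\end{enumerate}

\subsection{Difference cycles and complexes on the integers}

For positive integers $s_1,\dots,s_j$, let $[s_1,\dots,s_j]$ be the simplicial
complex on $\Z$ generated by all translates of
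$\{0,s_1,s_1+s_2,\dots,s_1+\dots+s_j\}$. Its reduction modulo $n>\sum s_i$ is
the difference cycle $(s_1:\dots:s_j:n-\sum s_i)$, whose entries are the
{\em gaps} between cyclically consecutive vertices. The {\em width} of a finite
set $\sigma\subset\Z$ is $\max\sigma-\min\sigma$. A complex is
{\em neighbourly} if any two vertices span an edge.

\begin{lemma}\label{lem:reduce}
Let $K$ be a translation invariant complex on $\Z$ whose simplices have width
at most $N$, and let $K_n$ be the simplicial complex obtained by reducing its
labels modulo $n\geq2N$. If $n>2N$, the natural map $|K|/n\Z\to|K_n|$ is a
homeomorphism. If $n=2N$, it only identifies edges $\{v,v+N\}$ with
$\{v+2N,v+N\}$.
\end{lemma}

\begin{proof}
Reduction is injective on each simplex $\sigma$. The image has a gap of size at
least $n-N\geq n/2$, running from $\max\sigma$ to $\min\sigma$, and this gap
determines $\sigma$ up to translation by $n\Z$. A second gap of size at least
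$n/2$ exists only if $n=2N$ and $\sigma$ is an edge of width $N$.
\end{proof}

By Gale's evenness condition \cite{Ga}, the four-element sets
$\{i,i+1,j,j+1\}\subset\Z_n$ are the facets of the cyclic $4$-polytope. They
therefore form a $3$-sphere $\partial C_4(n)$, which for $n=2N+k$ contains
$V_k$. Note that, modulo $2N+k$, the condition in \eqref{eq:V} is symmetric in
$i$ and $j$.

\subsection{Staircases and layered solid tori}

Let $\Delta$ be a triangle. Take a bi-infinite sequence of points of strictly
increasing integer heights which visits the three vertical edges of
$\Delta\times\R$ in turn. Any three consecutive points span a cross-section,
and two successive cross-sections enclose a tetrahedron. So the quadruples of
consecutive points triangulate $\Delta\times\R$. We call this a
{\em staircase}.

Define complexes $E(s,t)=E(t,s)$ on $\Z$, for positive integers $s$ and $t$, by
\[
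E(s,s)=[s,s],\qquad E(s,t)=E(s-t,t)\cup[t,s-t,t]\quad\text{for }s>t .
\]
All simplices of $E(s,t)$ have width at most $s+t$.

\begin{lemma}[cf.\ \cite{JR}]\label{lem:layered}
If $s>t$ are co-prime, then $|E(s,t)|/\Z$ is a solid torus with universal cover
$|E(s,t)|$, and $\partial E(s,t)=[s,t]\cup[t,s]$.
\end{lemma}

\begin{proof}
The complex $E(2,1)=[1,1,1]$ is a staircase on which $v\mapsto v+1$ acts as a
screw motion, so the statement holds. In all other cases we use induction. The
tetrahedron $\{0,t,s,s+t\}$ meets $E(s-t,t)$ in the boundary triangles
$\{0,t,s\}$ and $\{t,s,s+t\}$. Its faces not lying in these triangles contain
the new edge $\{0,s+t\}$, which belongs to no other translate. In the quotient
we thus layer a tetrahedron onto the two boundary triangles of a solid torus.
This flips a boundary edge and preserves the homeomorphism type. Finally, a
connected infinite cyclic cover of a solid torus is universal.
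\end{proof}

\section{Proof of Theorem \ref{thm:expand}}

By symmetry it suffices to study the link of $0$. The complex $V_k$ contributes
the triangles
\begin{equation}\label{eq:link}
\{-1,N-1,N\},\qquad\{1,1-N,-N\},\qquad\{\pm1,j,j+1\}\quad(N\leq j<N+k),
\end{equation}
where $-N\equiv N+k$.

Suppose that every $d_i$ has an entry $\geq N$. The tetrahedra of the expanded
cycles at $0$ are then given by subsets of $[-N,N]$ of width at most $N$ which
do not depend on $k$. The only labels in this interval which can coincide are
$N$ and $-N$, for $k=0$. A subset containing $N$ has no negative element, and
one containing $-N$ has no positive element. So in the link of the edge
$\{0,N\}$ of $M$, which is a circle, the sign changes only along
$\{N-1,-1\}$ and $\{1-N,1\}$. The vertices $\pm1$ therefore cut this circle
into an arc $1,\dots,N-1,-1$ with positive inner vertices and an arc
$-1,\dots,1-N,1$ with negative inner vertices.

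In the link of $0$ in $M_k$, $k>0$, the first arc is coned from $N$, the second
is coned from $-N$, and the last $2k$ triangles of \eqref{eq:link} fill the
quadrilateral $1,N,-1,-N$ between the two cones. Nothing else changes. We have
replaced the star of $N$ by a disc with the same boundary and $k$ more
vertices. Hence $M_k$ is a combinatorial manifold, and $0$ has the same number
of non-neighbours in $M_k$ as in $M$.

\medskip
Conversely, suppose that some $d_i$ has last entry $2N-s<N$, so that it is
generated by $\{0,u,w,s\}$ with $0<u<w<s$ and $s>N$. Take $k>s-N$. By
\eqref{eq:link}, the four tetrahedra $\{0,\pm1,s,s\pm1\}$ of $V_k$ close up
around the edge $\{0,s\}$. If $M_k$ is a manifold, $\{0,u,w,s\}$ must be one of
them, so $d_i=(1:s-2:1:2N-s)$. Since the last entry is largest, $s=N+1$ and
$d_i=V_0$, a contradiction. \qed

\section{The $3$-parameter family}

\subsection{Construction of the family}

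From now on $2\leq p<q$ are co-prime, $N=pq$ and $n=2N+r$. Let $x$ be the
multiple of $q$ with $0<x<N$ and $x\equiv-1 \pmod p$, and let $y=N-1-x>0$. Then
\[
1+x+y=N,\qquad\gcd(x,N)=q,\qquad\gcd(y,N)=p .
\]
We define
\begin{align*}
K&=[1,x,y]\cup[x,y,1]\cup[y,1,x]\cup E(x,N-x)\cup E(y,N-y),\\
\M(p,q,r)&=K_n\cup V_r .
\end{align*}
All simplices of $K$ have width at most $N$. By construction, $\M(p,q,r)$ has
$n$ vertices and transitive cyclic symmetry. It is the complex of
\cite[Section 4.1]{BS}.\footnote{The first three orbits give the part called
$\operatorname{B}$ there, the complexes $E$ give $\operatorname{F}_1$ and
$\operatorname{F}_2$, and $V_r$ is $\operatorname{F}_3$. We read the index
ranges as in the proof of \cite[Lemma 5.2]{BS}: the Euclidean pairs are those
after each subtraction, and $\operatorname{F}_3$ has $\lfloor r/2\rfloor+1$
difference cycles.}

\subsection{A surface with a periodic map}

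We build a cell complex $S$ with vertex set $\Z_N$. For each vertex $v$ and
each $s\in\{1,x,y\}$, take a directed {\em $s$-edge} from $v$ to $v+s$. Then
attach
\begin{itemize}
\item a triangle $\Delta_v$ along each closed path $v\to v+1\to v+1+x\to v$,
\item a regular $p$-gon along each of the $q$ cycles of $x$-edges, and
\item a regular $q$-gon along each of the $p$ cycles of $y$-edges.
\end{itemize}
We call the cells of the last two kinds {\em polygons}. Their vertex sets are
the residue classes modulo $q$ and modulo $p$, respectively. If $p=2$ we
flatten each $2$-gon to a single edge, whose midpoint we regard as its centre.
The shift $v\mapsto v+1$ extends to an automorphism $\varphi$ of $S$ of order
$N$.

\begin{lemma}\label{lem:surface}
\begin{enumerate}[(a)]
\item $S$ is a connected orientable surface with $\chi(S)=p+q-N$, bounded by
the cycle of $1$-edges.
\item The group $\langle\varphi\rangle$ preserves orientation and acts freely
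away from the centres of the polygons.
\item The common vertices of two distinct $2$-cells, if there are any, form a
single vertex or span a common edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The link of $v$ is the path $v+1,\,v-y,\,v+y,\,v-x,\,v+x,\,v-1$. Its edges
come from $\Delta_v$, a $q$-gon, $\Delta_{v+y}$, a $p$-gon and $\Delta_{v-1}$,
the fourth being contracted if $p=2$. To orient $S$, orient the triangles along
their directed edges and the polygons against them. Counting cells gives
$\chi(S)=N-3N+(N+p+q)$.

(b) This orientation is invariant. The group acts freely on vertices, directed
edges and triangles, and the stabiliser of a polygon acts on it by rotations.

(c) Two polygons share at most one vertex. Two vertices of $\Delta_v$ lie in a
polygon only if they span the $x$-edge or the $y$-edge of $\Delta_v$, which is
then a side of that polygon. Lastly, the residues $\pm1,\pm x,\pm y$ are
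distinct, except that $x\equiv-x$ if $p=2$. So two triangles share at most one
vertex, or else a flattened $2$-gon.
\end{proof}

\subsection{The complex $K$ is a product}

\begin{theorem}\label{thm:product}
$K$ triangulates $S\times\R$, with the vertex $v$ at $(v\bmod N,\,v)$, in such
a way that $v\mapsto v+1$ acts as $g(z,t)=(\varphi(z),t+1)$. The boundary
$\partial S\times\R$ is linearly triangulated by $[1,N-1]\cup[N-1,1]$.
\end{theorem}

\begin{proof}
Place the vertices as stated. We triangulate the prism $C\times\R$ over each
$2$-cell $C$.

The vertices over $\Delta_v$ are $\dots,v,\,v+1,\,v+1+x,\,v+N,\dots$, with
successive differences $1,x,y,1,x,y,\dots$. We take the staircase they define.
As $v$ varies, these staircases make up $[1,x,y]\cup[x,y,1]\cup[y,1,x]$. The
simplices of each staircase are precisely the sets of its vertices of width at
most $N$. In particular:
\begin{itemize}
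\item[$(*)$] Over a vertex or an edge of $S$, the simplices are {\em all} sets
of width at most $N$ of vertices lying over it.
\end{itemize}
Thus the walls over the $s$-edges make up $[s,N-s]\cup[N-s,s]$.

If $p=2$, the walls over the $x$-edges already form $E(x,N-x)=[q,q]$. If $p>2$,
let $P$ be the $p$-gon containing $0$. The complex $E(x,N-x)$ consists of $q$
disjoint copies of $E(x/q,p-x/q)$, one on each residue class modulo $q$. Let
$E_0$ be the copy on $q\Z$. By Lemma~\ref{lem:layered}, both $E_0$ and
$P\times\R$ are universal covers of solid tori, with deck groups generated by
$v\mapsto v+q$ and $g^q$. They have the same triangulated boundary, on which
these generators agree. The resulting identification of the boundary tori
matches the meridians, since these are the essential simple closed curves which
lift to closed curves. It therefore extends over the solid tori, and lifts to
an equivariant homeomorphism $|E_0|\to P\times\R$ which is the identity on the
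boundary. We transport this to the other $p$-gons using $g$. In the same way,
$E(y,N-y)$ triangulates the prisms over the $q$-gons.

We have covered $K$ by subcomplexes, one for each prism. By
Lemma~\ref{lem:surface}(c) and $(*)$, two of these subcomplexes meet exactly in
the triangulation of the intersection of their prisms. Hence
$|K|\cong S\times\R$.
\end{proof}

\section{The topological types of $\M(p,q,r)$}

Let
\[
W=|K|/n\Z=(S\times\R)/\langle g^n\rangle
\]
be the mapping torus of $\varphi^n=\varphi^r$. It is an orientable
$3$-manifold bounded by a torus $T$. The height function $W\to\R/n\Z$ induces a
homomorphism $\theta:H_1(W)\to\Z$. Theorem~\ref{thm:sfs} rests on three
observations.
\begin{enumerate}
\item For $r>0$, $\M(p,q,r)$ is a Dehn filling of $W$ along a curve $\mu$ with
$\theta(\mu)=1$ (Lemma~\ref{lem:filling}).
\item The vertical lines of $S\times\R$ give a Seifert fibration of $W$
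(Lemma~\ref{lem:fibres}).
\item For $r=0$ we obtain the boundary of $S\times\D^2$
(Lemma~\ref{lem:limit}).
\end{enumerate}

\begin{lemma}\label{lem:filling}
For $r>0$, $\M(p,q,r)$ is obtained from $W$ by attaching a solid torus with
meridian
\[
\mu=\langle0,\,N,\,N+1,\dots,N+r,\,0\rangle ,
\]
and $\theta(\mu)=1$. In particular, $\M(p,q,r)$ is a combinatorial
$3$-manifold.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce} we have $W=|K_n|$. Every face of $K_n$ has a gap of
size at least $N+r$; call such sets {\em narrow}. No tetrahedron of $V_r$ is
narrow. The narrow edges of $V_r$ have differences $1$, $N-1$ or $N$, and so
lie in $T$. The triangles of $V_r$ are the sets $\{i,i+1,j\}$ with
$N\leq j-i\leq N+r+1$. They are narrow only for the two extreme values of
$j-i$, which give exactly the triangles of $T$. Hence $W\cap V_r=T$.

In the sphere $\partial C_4(n)$, such a triangle lies in the tetrahedra
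$\{i,i+1,j-1,j\}$ and $\{i,i+1,j,j+1\}$. Both belong to $V_r$, unless the
triangle is in $T$, in which case exactly one does. So $V_r$ is one of the two
regions into which the torus $T$ divides this sphere.

The triangles $\{0,j,j+1\}$, $N\leq j<N+r$, form a disc in $V_r$. Its interior
faces are not narrow, so it meets $T$ exactly in its boundary $\mu$. As $\mu$
lifts to a path from $0$ to $n$ in $K$, we have $\theta(\mu)=1$, and so $\mu$
does not separate $T$. Cutting $V_r$ along the disc therefore leaves a region
of $\Sp^3$ bounded by a $2$-sphere, which is a ball by Alexander's theorem.
Being orientable, $V_r$ is thus a solid torus with meridian $\mu$.
\end{proof}

For $r>0$ we write $p'=p/a$, $q'=q/b$ and $r'=r/(ab)$. Note that
$\gcd(N,r)=ab$.

\begin{lemma}\label{lem:fibres}
For $r>0$, the vertical lines make $W$ a Seifert fibred space over an
orientable surface of genus $(a-1)(b-1)/2$ with one boundary circle. The
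centres of the polygons give $b$ fibres of multiplicity $p'$ and $a$ fibres of
multiplicity $q'$. Every other fibre $h$ is regular and, oriented upwards, has
$\theta(h)=p'q'$. The curve $\mu$ projects to the boundary of the base with
degree $r'$.
\end{lemma}

\begin{proof}
The group $G=\langle\varphi^r\rangle=\langle\varphi^{ab}\rangle$ has order
$p'q'$. As for any periodic mapping torus, the base is $S/G$, the multiplicity
of the fibre through $z\in S$ is the order of the stabiliser of $z$, and a
regular fibre has $\theta(h)=|G|$. By Lemma~\ref{lem:surface}(b), only centres
can have non-trivial stabilisers. The $p$-gons are indexed by $\Z_q$, on which
$\varphi^r$ acts by adding $r$. They form $b$ orbits of length $q'$, with
stabilisers of order $p'$. Likewise, the $q$-gons form $a$ orbits with
stabilisers of order $q'$.

The complement of the centres in $S$ has Euler characteristic $-N$, so
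\[
\chi(S/G)=-N/|G|+a+b=1-(a-1)(b-1).
\]
The boundary of $S/G$ is a single circle of $ab$ edges, which gives the genus.
Finally, $\mu$ consists of two vertical edges and of $r$ edges lying over
consecutive $1$-edges, so it runs $r/(ab)$ times around this circle.
\end{proof}

\begin{lemma}\label{lem:limit}
$\M(p,q,0)\cong\partial(S\times\D^2)$.
\end{lemma}

\begin{proof}
Here $\varphi^n$ is the identity, so $W=S\times\partial\D^2$. Let
$Y=\partial(S\times\D^2)=W\cup(\partial S\times\D^2)$. Over each vertex $v$ of
$S$, the circle $\{v\}\times\partial\D^2$ consists of two edges. By
Lemma~\ref{lem:reduce}, $|K_n|$ arises from $W$ by folding each of these circles
to a single edge. Extend each fold by collapsing the disc $\{v\}\times\D^2$
along parallel chords onto a diameter, and let $Y'$ be the resulting quotient
of $Y$.

The $N$ discs cut $\partial S\times\D^2$ into cylinders $[v,v+1]\times\D^2$. A
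cylinder with its two ends pressed flat is still a ball, and its boundary now
consists of the four triangles of $\{v,v+1,v+N,v+N+1\}$. These balls can thus
be identified with the $N$ tetrahedra of $V_0$, and $Y'\cong\M(p,q,0)$.

It remains to see that $Y'\cong Y$. Each disc has a neighbourhood $[-2,2]^3$ in
which it is a flat unit disc, with its chords parallel to the first axis. Let
$\delta$ be the distance from the disc. Replace the first coordinate $s$ by
$\int_{-2}^s\delta\big/\int_{-2}^2\delta$, integrating parallel to that axis.
This maps the cube onto a box and collapses precisely the chords. So each
collapse replaces a ball by a ball with the same boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sfs}]
Let $r>0$. By Lemmas~\ref{lem:filling} and~\ref{lem:fibres}, $\M(p,q,r)$ is a
combinatorial manifold, and since $r'\neq0$ the fibration of $W$ extends over
it, with the required base. Remove from $W$ fibred neighbourhoods of the $a+b$
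fibres through the centres. Choose a section of the remaining circle bundle,
with boundary curves $c_0\subset T$ and $c_1,\dots,c_{a+b}$. Write the
meridians as $\mu_i=\alpha_ic_i+\beta_ih$ with $\alpha_i>0$, where $\mu_0=\mu$
and $\alpha_0=r'$.

The curves $c_i$ together bound the section, so $\sum\theta(c_i)=0$. For $i>0$
the curve $\mu_i$ bounds a disc in $W$, so $\theta(\mu_i)=0$. Therefore
\begin{equation}\label{eq:sum}
\frac1{r'}=\sum_i\frac{\theta(\mu_i)}{\alpha_i}
=\sum_i\theta(c_i)+\theta(h)\sum_i\frac{\beta_i}{\alpha_i}
=p'q'\sum_i\frac{\beta_i}{\alpha_i}.
\end{equation}
The map $g$ preserves the orientation and the fibration of $W$. It permutes the
$b$ fibres coming from $p$-gons transitively, and also the $a$ fibres coming
from $q$-gons. By (S1) we can therefore change the section, compensating at
$c_0$, so that the pairs become $(p',b_1)^b\,(q',-b_2)^a\,(r',b_3)$ for some
integers $b_1,b_2,b_3$. Now \eqref{eq:sum} reads
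\begin{equation}\label{eq:integer}
qr'\,b_1-pr'\,b_2+p'q'\,b_3=1,
\end{equation}
which is \eqref{eq:euler}. Reversing the orientation of the base turns the
pairs into $(-p',b_1)^b\,(q',b_2)^a\,(-r',b_3)$, as claimed.

Reducing \eqref{eq:integer} modulo $p'$, $q'$ and $r'$ determines
$b_1\bmod p'$, $b_2\bmod q'$ and $b_3\bmod r'$. So this equation fixes each
fraction $\beta_i/\alpha_i$ modulo $1$, as well as their sum. By (S1), it
determines the fibration.

\medskip
(i) If $a=b=1$, the base is a sphere and the multiplicities are $p,q,r$. The
claim follows from \eqref{eq:sum} and (S2).

(ii) For $p=r=2$ we have $a=2$ and $b=1$, and we may take $b_1=1$,
$b_2=(q-1)/2$, $b_3=0$. By (S1) the pairs reduce to $(q,b_2)\,(q,b_2-q)$ over
the sphere. This is a union of two solid tori, with meridians $\nu=qc+b_2h$ and
$\nu'=qc+(q-b_2)h$ in a basis $c,h$ of the common torus. Since $q-2b_2=1$, the
curve $\ell=2c+h$ is a longitude of the first solid torus. As $\nu'=q\ell-\nu$,
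the manifold is homeomorphic to $\operatorname{L}(q,1)$.

(iii) The orientable surface $S$ is a disc with $1-\chi(S)=(p-1)(q-1)$ bands.
So $S\times\D^2$ is a $4$-ball with that many orientable $1$-handles, and its
boundary is $(\Sp^2\times\Sp^1)^{\#(p-1)(q-1)}$. By Lemma~\ref{lem:limit},
$\M(p,q,0)$ is a combinatorial manifold of this type.
\end{proof}

\begin{remark}
The bound on the Heegaard genus in \cite[Theorem 1.3]{BS} follows as well.
Since $\theta(\mu)=1$, the curves $\partial S\times\{t\}$ are longitudes of the
filling torus. Hence $\M(p,q,r)$ is an open book with page $S$; for $r=0$ this
is Lemma~\ref{lem:limit}. The union of two pages is a Heegaard surface of genus
$1-\chi(S)=(p-1)(q-1)$.
\end{remark}

\end{document}
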